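# Exponentials in Ludics and polynomial addresses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludics rebuilds logic from an interaction between untyped objects, the designs. Designs are linear and deterministic, and the theory owes to this its separation theorem and its notion of incarnation. The exponential connectives have so far been treated by changing the designs, and the resulting theories have either a separation theorem or a full completeness theorem. We show that the designs need not be changed. We interpret $!N$ in Girard's original Ludics by *servers*, designs that can be asked to split in two. The copies held by a server are addressed by words. We call a design *uniform* when it gives equal results on tests that agree up to a congruence on these words, for every congruence. We prove that the material, uniform, daimon-free designs of a formula are exactly the implementations of its finite cut-free proofs whose addresses are polynomials. This is full completeness for polarized affine Linear Logic with additives, exponentials and propositional variables, and the correspondence commutes with cut elimination.

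## 1. Introduction

### 1.1. Ludics: a linear theory of interaction

In Ludics [13], a proof is abstracted into a *design*. A formula is denoted by a *behaviour*, the set of designs that pass a given set of tests, and the tests are themselves designs.

The theory has two layers. The first consists of the analytical theorems: associativity, monotonicity, stability and separation. Separation says that a design is determined by the results of its interactions. Stability gives each design of a behaviour a least subdesign in that behaviour, its *incarnation*, which Fouqueré and Quatrini describe by means of visitable paths [10, 11]. The second layer is full completeness: an incarnated design that is *winning* comes from a proof.

Girard established both layers for multiplicative-additive logic. A design acts at most once on each address, so contraction seems out of reach.

### 1.2. Exponentials in Game Semantics

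One way to interpret $!A$ is to let moves be repeated. Another, coming from Geometry of Interaction [12], is to provide infinitely many indexed copies of $A$. One must then express that a proof treats all copies alike. This is done by structure put on the plays or the syntax: an equivalence of plays [1], a group action [17], a symmetry [7], or a relation on terms [16].

There is also a coinductive reading of $!A$, as an object that can be used, discarded or split [14, 3]. Coinductive formulas have an interpretation in linear Ludics, with completeness for essentially finite designs [4]. But nothing in this reading forces two copies to be the same.

### 1.3. Exponentials in Ludics: known results

Basaldella and Faggian describe the treatment of exponentials as having been the main open problem of Ludics since its origin [5]. The existing solutions allow repetitions, which destroys separation.

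- Maurel [15] recovers a form of separation with probabilistic designs, but does not obtain full completeness.
- Basaldella and Faggian [5] give up separation and add nondeterministic tests. They prove full completeness for a constant-only polarized fragment, with finiteness imposed on winning designs.
- Basaldella and Terui [6] also use repetitions and nondeterminism. They include the additives and derive finiteness from interaction.

Linearity is still listed as a serious limitation of the original theory in [11]. To our knowledge, no version of Ludics has had exponentials, separation and full completeness together.

### 1.4. Our contribution

We obtain all three with Girard's designs, normalization and orthogonality. Hence the analytical theorems, and the results of [10, 11] on incarnation, hold as they stand. The logic has propositional variables, and linear as well as reusable formulas.

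The difficulty is to recognize by interaction that infinitely many copies come from one finite proof. Tests that answer a repeated question consistently can compare two copies, but they do not reach every part of a design. Arbitrary tests reach every part, but they may legitimately get different results from different copies. We use all the intermediate degrees of consistency, one for each congruence on the monoid of addresses. Uniformity is then expressed by partial equivalence relations, as Girard does for second-order quantifiers and Fleury and Quatrini do for first-order ones [9]. Neither finiteness nor any condition on plays is assumed.

Our polynomial addresses are related to a theorem of Cégielski, Grigorieff and Guessarian [8]: congruence-preserving functions on a free monoid with at least three letters are polynomials. Like them, we use kernels of endomorphisms. Their theorem does not apply directly, because interaction only yields a conditional form of congruence preservation.

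The paper is divided as follows.

- Section 2 fixes the calculus and recalls what we use of Ludics.
- Section 3 defines servers, uniformity and winning designs.
- Section 4 interprets proofs and cut elimination.
- Section 5 computes the incarnation of a winning design and ends with the main result, Theorem 5.9.

## 2. Basic facts about polarized logic and Ludics

### 2.1. A polarized calculus with exponentials

Positive formulas are
$$A,B ::= X \mid 0 \mid A\oplus B \mid A\otimes B \mid {\downarrow}A^\perp \mid\ !A^\perp .$$
Negative formulas are their duals $A^\perp$. The calculus is affine, like the hypersequentialized calculus of [10], and we put $1={\downarrow}0^\perp$. Proofs are focalized [2] and written with patterns, as in [19].

**Definition 2.1 (Pattern, Context).** Each of the formulas $X$, ${\downarrow}A^\perp$, $!A^\perp$ has one *pattern*, a hole whose type is that formula. The patterns of $A\otimes B$ are the pairs $(p,q)$ of patterns of $A$ and $B$. Those of $A_0\oplus A_1$ are the $\mathrm{in}_i\,p$ with $p$ a pattern of $A_i$. The formula $0$ has none.

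A *context* $\Gamma$ is a finite set of typed variables. A variable is *atomic* (of type $X$, written $\alpha$), *linear* (of type ${\downarrow}A^\perp$) or *reusable* (of type $!A^\perp$). In the last two cases it *expects* $A$. We write $\Delta_q$ for a context with one fresh variable for each hole of $q$.

In a one-sided sequent, the three kinds of variables stand for $X^\perp$, $A$ and $?A$. A formula has finitely many patterns.

**Definition 2.2 (Proof).** Cut-free proofs are the finite terms given by two rules.

- *Negative rule.* If $\Gamma,\Delta_q\vdash\pi_q$ for every pattern $q$ of $B$, then $\Gamma\vdash\sum_q q.\pi_q:B^\perp$.
- *Positive rule.* Let $x\in\Gamma$ expect $A$, and let $p$ be a pattern of $A$ with $n$ holes. Let $\Gamma_1,\dots,\Gamma_n\subset\Gamma$ be such that any two of $\{x\},\Gamma_1,\dots,\Gamma_n$ share only reusable variables. Then $\Gamma\vdash x|p[\sigma_1,\dots,\sigma_n]$, provided that, according to the type of hole $j$:
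  - for $X$, $\sigma_j$ is a variable of $\Gamma_j$ of type $X$ (*axiom*);
  - for ${\downarrow}B^\perp$, we have $\Gamma_j\vdash\sigma_j:B^\perp$;
  - for $!B^\perp$, we have $\Gamma_j\vdash\sigma_j:B^\perp$ and all variables of $\Gamma_j$ are reusable (*promotion*).

A *cut* is a positive rule with a proof $\nu=\sum_q q.\pi_q$ of $A^\perp$ in place of $x$. It reduces to $\pi_p[\vec\sigma/\Delta_p]$. Proofs are simply typed terms, so each has a normal form. It suffices to consider closed proofs of formulas $A^\perp$, since a context can be replaced by the tensor of its types.

**Example 2.3.** A variable $x$ of type $!({\downarrow}(1\oplus1)^\perp)^\perp$ is a source of booleans. A positive rule on $x$ asks for a boolean and continues according to the answer. A proof may ask twice. A deterministic design with repetitions that answers at all gives the same answer twice. It can neither notice the second question nor visit the case where the answers differ. This is the source of the difficulties recalled in Section 1.3.

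### 2.2. Designs as terms

We use Terui's notation [18]. A *ramification* $I$ is a finite set of integers. Positive designs, values and negative designs are the possibly infinite terms
$$P::=\maltese\mid\Omega\mid x|v\mid N|v,\qquad v::=I\langle N_i\rangle_{i\in I},\qquad N::=\textstyle\sum_I I(x_i)_{i\in I}.P_I .$$
They have finitely many free variables and are *linear*: in $x|v$ or $N|v$, the head and the components of $v$ have pairwise disjoint sets of free variables. We call $P_I$ the *branch* of $N$ at $I$. Branches that are not mentioned are $\Omega$.

The terms without *cuts* $N|v$, other than $\Omega$, are exactly Girard's designs [18, 6]. Variables are loci, $x|I\langle\dots\rangle$ is a positive action with focus $x$, and a chronicle is a path from the root of the term. A closed negative design is a design of base $\xi\vdash$.

**Notation.** All branches of $\mathrm{Dai}$ are the daimon $\maltese$, and all branches of $\mathrm{Sk}$ are $\Omega$. We put $\mathrm{Fax}_y=\sum_I I(\vec z).\,y|I\langle\mathrm{Fax}_{z_i}\rangle$. We write $D\subset E$ when $D$ is obtained from $E$ by replacing positive subdesigns by $\Omega$.

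### 2.3. Interaction, behaviours and incarnation

Interaction is the reduction $(\sum_I I(\vec x).P_I)|J\langle\vec N\rangle\to P_J[\vec N/\vec x]$. Applied hereditarily it defines normal forms, an infinite reduction giving $\Omega$. A closed positive design normalizes to $\maltese$ or $\Omega$.

For a set $V$ of closed values, $V^\perp$ is the set of closed cut-free negative $N$ such that $N|v$ normalizes to $\maltese$ for all $v\in V$. These sets are the negative *behaviours*. We use the following results of [13], which are presented in term syntax in [18].

- *Associativity.* Normalizing $D$ and $\vec N$ first does not change the normal form of $D[\vec N/\vec x]$. Accordingly, our equations between designs are equations between normal forms. Arrows always denote actual reduction steps.
- *Identity.* $\mathrm{Fax}_y[N/y]=N$.
- *Monotonicity.* Normalization preserves $\subset$.
- *Separation.* Two cut-free positive designs are identical if they give the same result under every substitution of closed negative designs for their variables.
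- *Incarnation.* If $D$ belongs to a behaviour $\mathbf G$, there is a least design $|D|\subset D$ in $\mathbf G$. The design $D$ is *material* if $D=|D|$.

From now on, "value" means a value with a non-empty ramification. There are infinitely many ramifications of each positive cardinality. So we can fix injective operations on non-empty ramifications, with pairwise disjoint images: a pairing $(I,J)$ of cardinality $|I|+|J|$, and for each $n\in\mathbb N$ an operation $\mathrm{in}_n I$ of cardinality $|I|$. They extend to values by keeping the components in order. We put ${\downarrow}N=\{0\}\langle N\rangle$.

An *instance* of a pattern $p$ is a value $p[w_1,\dots,w_n]$ in which $w_j$ has the form ${\downarrow}N$ for each non-atomic hole $j$. Being an instance of $p$ depends only on the ramification. Distinct patterns of one formula have no common instance.

## 3. Exponentials as behaviours of servers

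### 3.1. Servers

Let $L=\mathbb N\times\{0,1\}$. The letters $(c,0)$ and $(c,1)$ are *twins* of *colour* $c$. An *address* is a word of $L^*$. There are two kinds of requests:
$$\mathrm{use}\,v=\mathrm{in}_0v,\qquad \mathrm{dup}_c\,K=\mathrm{in}_{c+1}{\downarrow}K .$$
A *split* of $x$ with colour $c$, followed by $P$, is the design
$$\mathrm{let}\ (y,z)=\mathrm{dup}_c\,x\ \mathrm{in}\ P\quad:=\quad x\,|\,\mathrm{dup}_c\big(({\downarrow}y,{\downarrow}z).P\big).$$
For a negative design $N$, we write $\mathrm{use}\,N$ for the sum whose branch at $\mathrm{in}_0I$ is the branch of $N$ at $I$, for $I\neq\emptyset$.

**Definition 3.1 (Server).** Let $f$ map addresses to closed cut-free negative designs, and put $f_u(u')=f(uu')$. The *server* of $f$ is
$$\mathrm{Srv}(f)=\mathrm{use}\,f(\epsilon)+\sum_{c}\mathrm{dup}_c(k).\ k\,|\big({\downarrow}\mathrm{Srv}(f_{(c,0)}),{\downarrow}\mathrm{Srv}(f_{(c,1)})\big).$$

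A server is an ordinary linear design. It can be used, or else split with some colour. One colour would be enough to interpret proofs; the others supply tests.

### 3.2. Uniformity and winning designs

**Definition 3.2 (Valuation).** A *valuation* consists of a monoid congruence $\theta$ on $L^*$ and, for each $X$, a set $V_X$ of closed values and a partial equivalence relation $\sim_X$ on closed values. It is *rigid* if $\theta$ is equality, and *loose* if $\theta$ relates all words.

We extend $V$ and $\sim$ to all formulas. For closed negative designs, put
$$N\cong_A N'\iff N|v=N'|v'\ \text{ whenever } v\sim_A v' .$$

- For $0$, both are empty. For $\otimes$ and $\oplus$, they are defined componentwise on pairs and on values with the same injection.
- $V_{{\downarrow}A^\perp}=\{{\downarrow}N\ ;\ N\in V_A^\perp\}$, and ${\downarrow}N\sim{\downarrow}N'$ iff $N\cong_AN'$.
- $V_{!A^\perp}=\{{\downarrow}\mathrm{Srv}(f)\ ;\ f(u)\in V_A^\perp\text{ for all }u\}$, and ${\downarrow}\mathrm{Srv}(f)\sim{\downarrow}\mathrm{Srv}(f')$ iff $f(u)\cong_A f'(u')$ whenever $u\mathrel\theta u'$.

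No other values are related. We always have $\mathrm{Dai}\in V_A^\perp$, $\mathrm{Dai}\cong\mathrm{Dai}$ and $\mathrm{Sk}\cong\mathrm{Sk}$.

**Definition 3.3 (Winning design).** The behaviour $\mathbf G(A^\perp)$ is the intersection of the $V_A^\perp$ over all valuations. A design $D\in\mathbf G(A^\perp)$ is *uniform* if $D\cong_AD$ for all valuations. It is *winning* if it is uniform and contains no daimon.

The passage from $\sim$ to $\cong$ is the orthogonality of Girard's bihaviours. Girard restricts the relations to subdesigns of members of the behaviour, whereas we let them range over all closed designs. The new parameter is $\theta$.

**Example 3.4.** Take the server whose copy at $u$ answers the parity of the length of $u$. It has no daimon, and it does not come from a promotion. A design that hands it out at once fails to be uniform for loose valuations.

Now let a design ask a source of booleans at two addresses $t,t'$, and hand out this server only if the answers differ. The self-equivalent tests of a loose valuation never reach the server. It is detected by the congruence that identifies all words longer than $t$ and $t'$, and nothing else.

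**Definition 3.5 (Port, Environment).** The *ports* of $\Gamma$ are its linear variables and the pairs $(x,u)$ with $x$ reusable and $u\in L^*$. We write $h\mathrel\theta h'$ if $h,h'$ are the same linear variable, or are $(x,u),(x,u')$ with $u\mathrel\theta u'$.

An *environment* $\gamma$ gives a closed value to each atomic variable and a closed negative design to each port, all cut-free.

- It is *total* if $\gamma(\alpha)\in V_X$ for $\alpha$ of type $X$, and $\gamma(h)\in V_A^\perp$ for $h$ expecting $A$.
- We write $\gamma\sim\gamma'$ if $\gamma(\alpha)\sim\gamma'(\alpha)$ for all $\alpha$, and $\gamma(h)\cong\gamma'(h')$ whenever $h\mathrel\theta h'$.

An environment $\delta$ on $\Delta_q$ determines an instance $q[\delta]$ of $q$, where a reusable $x$ contributes the server of $u\mapsto\delta(x,u)$. By definition, with $q$ ranging over the patterns of $B$,
$$V_B=\{q[\delta]\ ;\ \delta\text{ total}\},\qquad {\sim_B}=\{(q[\delta],q[\delta'])\ ;\ \delta\sim\delta'\}.\tag{1}$$

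## 4. Proofs as designs

### 4.1. Implementations

A *shape* $s$ of $\Gamma$ gives a non-empty ramification to each atomic variable. Every environment has a shape. A design *on $(\Gamma,s)$* has its free variables among:

- the linear variables $x$ of $\Gamma$;
- variables $x_u$, for $x$ reusable and $u\in L^*$;
- variables $\alpha_i$, for $i\in s(\alpha)$.

For $\gamma$ of shape $s$, the design $P[\gamma]$ is obtained by substituting respectively $\gamma(x)$, the server of $u'\mapsto\gamma(x,uu')$, and the components of $\gamma(\alpha)$.

**Notation.**

- A split of $x_u$ with colour $c$ always binds the names $x_{u(c,0)}$ and $x_{u(c,1)}$.
- $P\rightsquigarrow P'$ means that $P$ is a finite, possibly empty, sequence of such splits followed by $P'$. Then $P[\gamma]\to^*P'[\gamma]$.
- For a port $h$, the expression $h|v$ means $x|v$ if $h=x$, and $x_u|\mathrm{use}\,v$ if $h=(x,u)$.
- Given a shape of $\Delta_q$, we write $N^q$ for the branch of $N$ at the corresponding ramification, with its bound variables named $x$, $x_\epsilon$ or $\alpha_i$. Thus $N[\gamma]\,|\,q[\delta]\to N^q[\gamma,\delta]$.

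**Definition 4.1 (Forwarder, Open server).** Coinductively, $N$ *echoes* $y$ if for every ramification $I$ its branch $I(\vec z).P$ satisfies $P\rightsquigarrow y|I\langle N_i\rangle$, where $N_i$ echoes $z_i$. A value $w=s(\alpha)\langle N_i\rangle$ *forwards* $\alpha$ if each $N_i$ echoes $\alpha_i$.

A design $Z$ is an *open server* with *copies* $(N_u)_{u\in L^*}$ if there are designs $Z_u$ with $Z_\epsilon=Z$ and
$$Z_u=\mathrm{use}\,N_u+\sum_c\mathrm{dup}_c(k).R_{u,c},\qquad R_{u,c}\rightsquigarrow k\,|({\downarrow}Z_{u(c,0)},{\downarrow}Z_{u(c,1)}).$$

An echo is a Fax with some splits inserted. Splits disappear when servers are substituted, so
$$w[\gamma]=\gamma(\alpha),\qquad Z[\gamma]=\mathrm{Srv}(u\mapsto N_u[\gamma]).\tag{2}$$

**Definition 4.2 (Implementation).** We proceed by induction on cut-free proofs.

- $N$ *implements* $\sum_q q.\pi_q$ if $N^q$ implements $\pi_q$ for each $q$ and each shape of $\Delta_q$, and its other branches are $\Omega$.
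- $P$ *implements* $x|p[\vec\sigma]$ if $P\rightsquigarrow h|p[\vec w]$ for a port $h$ of $x$, and each $w_j$ implements $\sigma_j$. According to the type of the hole, this means:
  - for $X$, that $w_j$ forwards $\sigma_j$;
  - for ${\downarrow}B^\perp$, that $w_j={\downarrow}N$ and $N$ implements $\sigma_j$;
  - for $!B^\perp$, that $w_j={\downarrow}Z$ and $Z$ is an open server all of whose copies implement $\sigma_j$.

A design implements at most one cut-free proof, which is read off by skipping the splits.

Consider a positive rule on a reusable variable, lying inside $m$ nested promotions. It is implemented once for each shape and each choice $\vec u\in(L^*)^m$ of copies, and each time it uses some address. A *polynomial* is a word $t$ over $L\cup\{z_1,\dots,z_m\}$. Its value $t(\vec u)$ is obtained by substituting $u_i$ for $z_i$.

**Definition 4.3 (Polynomial implementation).** An implementation is *polynomial* if for each such rule there is a polynomial $t$ such that the address used is $t(\vec u)$, for all $\vec u$ and all shapes.

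**Lemma 4.4.** *Every closed cut-free proof has a polynomial implementation.*

*Proof.* We go from the root, keeping for each reusable $x$ one variable $x_t$, where $t$ is a polynomial in the enclosing copies. A new reusable variable starts with $t=\epsilon$.

At a positive rule with $n$ holes, we perform $n$ splits of colour $0$ for each $x$. This gives one variable for each hole and one for the focus, and their addresses are $t$ followed by fixed words. Axioms are implemented by Faxes.

For a promotion that has received the variables $x_t$, the design $Z_u$ holds the variables $x_{tu}$. It answers $\mathrm{dup}_c$ by splitting each of them with colour $c$. Its copy $N_u$ is built from the same variables, whose addresses are given by the polynomials $tz$, with $z$ new.

The side conditions of the positive rule make the design linear. ∎

### 4.2. Soundness

**Proposition 4.5.** *Let $D,D'$ implement the same closed cut-free proof of $A^\perp$.*

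1. *$D\in\mathbf G(A^\perp)$.*
2. *$D\cong D'$ for every loose valuation.*
3. *If $D$ is polynomial, it is winning.*

*Proof.* Fix a valuation. In case 2, and in case 3 with $D'=D$, the following holds: for each rule, the addresses used by $D$ at $\vec u$ and by $D'$ at $\vec u'$ are $\theta$-related whenever $\vec u\mathrel\theta\vec u'$ componentwise, whatever the shapes. In case 3 this is because $\theta$ is a congruence.

Let $P,P'$ be the implementations of a positive subproof in $D,D'$ at $\theta$-related copies. Let $\gamma\sim\gamma'$ have the corresponding shapes. We show $P[\gamma]=P'[\gamma']$ by induction on the subproof. We have
$$P[\gamma]=\gamma(h)\,|\,p[\vec w[\gamma]],\qquad P'[\gamma']=\gamma'(h')\,|\,p[\vec w'[\gamma']],$$
with $h\mathrel\theta h'$, hence $\gamma(h)\cong\gamma'(h')$. It remains to check that $w_j[\gamma]\sim w'_j[\gamma']$.

- For an atomic hole, this is (2).
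- For a hole ${\downarrow}B^\perp$, the induction hypothesis gives $N^q[\gamma,\delta]=N'^q[\gamma',\delta']$ for all $q$ and all $\delta\sim\delta'$. By (1), $N[\gamma]\cong N'[\gamma']$.
- For a hole $!B^\perp$, the same argument gives $N_u[\gamma]\cong N'_{u'}[\gamma']$ whenever $u\mathrel\theta u'$. We conclude by (2).

Applying (1) at the root gives $D\cong D'$. The same induction with one total environment shows $P[\gamma]=\maltese$, which gives item 1. Finally, implementations contain no daimon. ∎

### 4.3. Cut elimination

Let $D\in\mathbf G((A\otimes{\downarrow}B^\perp)^\perp)$ and $E\in\mathbf G((B\otimes C)^\perp)$. These formulas stand for the sequents $\vdash A^\perp,B$ and $\vdash B^\perp,C^\perp$.

Let $I,J$ be ramifications of instances of patterns of $A$ and $C$. Let $E_J$ be the negative design whose branch at $H$ is the branch of $E$ at $(H,J)$, the variables of $J$ being left free. Substitute $E_J$ for the last variable in the branch of $D$ at $(I,\{0\})$, and normalize. This defines the branch at $(I,J)$ of the *cut* $D;E$, whose other branches are $\Omega$. The same substitution, with patterns in place of ramifications, defines the cut $\nu;\nu'$ of two proofs.

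**Proposition 4.6.** *If $D,E$ are winning, then $D;E$ is winning in $\mathbf G((A\otimes C)^\perp)$. If they implement $\nu,\nu'$, then $D;E$ implements the normal form of $\nu;\nu'$.*

*Proof.* For a closed value $w$ of ramification $J$, let $E_w$ be $E_J$ with the components of $w$ substituted. Then $E_w|b=E|(b,w)$, and $(D;E)|(v,w)=D|(v,{\downarrow}E_w)$ on instances of patterns. If $E$ is winning, $w\in V_C$ gives $E_w\in V_B^\perp$, and $w\sim w'$ gives $E_w\cong E_{w'}$. Normalization creates no daimon, so the first assertion follows.

For the second, we temporarily allow designs with cuts, and reduction steps among the splits of $\rightsquigarrow$. Say that $P$ implements a cut $\mu|p[\vec\sigma]$ if $P\rightsquigarrow Q$, where $Q$ is the reduct of some $N|p[\vec w]$ with $N,\vec w$ implementing $\mu,\vec\sigma$.

Given $\vec w$ implementing $\vec\sigma$, let $\tau$ be the following substitution on the variables that come from $\Delta_p$. It sends a linear variable to the corresponding negative design, the $\alpha_i$ to the components of the corresponding forwarder, and $x_u$ to the design $Z_u$ of the corresponding open server. We claim that if $P$ implements $\pi$, then $P\tau$ implements $\pi[\vec\sigma/\Delta_p]$. This follows by induction on $\pi$ from three facts.

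- A split of a substituted $x_u$ becomes a request to $Z_u$. After finitely many steps, it is answered by $Z_{u(c,0)}$ and $Z_{u(c,1)}$. Hence $P\rightsquigarrow P'$ implies $P\tau\rightsquigarrow P'\tau$. In particular, open servers remain open servers.
- An action on a port of $\Delta_p$ becomes a cut, with the reduct required above.
- An echo of $y$ in which $y$ is replaced by an echo of $y'$ is an echo of $y'$. Indeed, its branch at $I$ leads to an action on $y'$ with ramification $I$, whose components are again composites of two echoes. Hence forwarders remain forwarders.

By the claim, a design that implements a proof also implements its reducts. Also by the claim, the design $D;E$ before normalization implements $\nu;\nu'$. So it implements the normal form of $\nu;\nu'$. Normalizing the design removes the reduction steps from $\rightsquigarrow$, and gives an implementation in the sense of Definition 4.2. ∎

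## 5. Winning designs expressed by means of proofs

Fix a winning design $D\in\mathbf G(A_0^\perp)$. We first use rigid valuations to read $D$ as a derivation in which the copies of a promotion may differ. We then use the other congruences to show that they do not differ.

Until Proposition 5.7, splits and open servers may have additional branches besides those in their definitions. These play no part in the reductions we consider, and will be erased.

We use one consequence of linearity throughout. Along a chronicle, a variable is the focus of at most one action. So the variables $x_u$ created along a chronicle for a given $x$ form a binary tree, and those that have not been split are its leaves. Hence:

> **(L)** The ports used along a chronicle are distinct. If two of them have the same variable, their addresses first differ at twin letters. In an action $h|v$, the value $v[\gamma]$ does not depend on $\gamma(h)$.

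### 5.1. Decomposition of a winning design

A *family* on $\Gamma$ gives, for each shape $s$, a subterm $P_s$ of $D$ on $(\Gamma,s)$. We write $P[\gamma]$ for $P_s[\gamma]$, where $s$ is the shape of $\gamma$.

- A family $P$ of positive designs is *valid* if, for every rigid valuation, $P[\gamma]=\maltese$ when $\gamma$ is total, and $P[\gamma]=P[\gamma']$ when $\gamma\sim\gamma'$.
- A family $w$ of values is *valid of type $C$* if, for every rigid valuation, $K|w[\gamma]=\maltese$ when $\gamma$ is total and $K\in V_C^\perp$, and $K|w[\gamma]=K'|w[\gamma']$ when $\gamma\sim\gamma'$ and $K\cong_CK'$.

By (1), for each pattern $q$ of $A_0$, the branches $D^q$ form a valid family on $\Delta_q$.

**Notation.** The *chaotic* valuation is the rigid one in which each $V_X$ contains all closed values and each $\sim_X$ relates all of them. The environment $o_s$ has shape $s$, and has $\mathrm{Sk}$ at every port and as every component of its atomic values.

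**Lemma 5.1.** *Let $P$ be a valid positive family. There are a port $h$, a pattern $p$ of the formula $A$ that it expects, and valid families $w_j$ of the types of the holes of $p$, such that for every $s$ we have $P_s\rightsquigarrow h|p[\vec w_s]$, where $p[\vec w_s]$ is an instance of $p$.*

*Proof.* Take the chaotic valuation. Let $d_s$ be $o_s$ with $\mathrm{Dai}$ at every port. It is total, so $P[d_s]=\maltese$.

Follow the splits at the beginning of $P_s$. We would have $P[d_s]=\Omega$ if they were infinitely many, or if they were followed by $\Omega$, by an action on some $\alpha_i$, or by an action on some $x_u$ that is not a request. There is no daimon in $D$. So $P_s\rightsquigarrow h_s|v_s$ for some port $h_s$.

If $K\cong K$, then $o_s[h\mapsto K]\sim o_{s'}[h\mapsto K]$ for all $s,s'$. Take $h=h_s$ and $K=\mathrm{Dai}$. The result is $\maltese$ in shape $s$, hence in shape $s'$, and this forces $h_{s'}=h_s$. Call this port $h$.

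Let $K_p$ answer $\maltese$ exactly on the instances of $p$. The sum of the $K_p$ belongs to $V_A^\perp$. Putting it at $h$ in $d_s$ shows that $v_s$ is an instance of some pattern $p$. Since $K_p\cong K_p$, the preceding argument shows that $p$ does not depend on $s$.

For a closed $K$, let $K^j$ be the design that answers $K|y_j$ on an instance $p[\vec y]$, and $\maltese$ on other values. If $K$ is orthogonal to the values of the type of hole $j$, then $K^j\in V_A^\perp$. If $K\cong K'$, then $K^j\cong K'^j$. By (L),
$$P[\gamma[h\mapsto K^j]]=K|w_j[\gamma].$$
In a rigid valuation, such a change at one port preserves totality and $\sim$. So $w_j$ is valid. ∎

The third item of the next lemma is a form of Girard's characterization of the Fax by uniformity [13].

**Lemma 5.2.** *Let $w$ be a valid family of type $C$ on $\Gamma$.*

1. *If $C={\downarrow}B^\perp$ and $w={\downarrow}N$, then $N^q$ is a valid family on $\Gamma,\Delta_q$ for each pattern $q$ of $B$.*
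2. *If $C=\,!B^\perp$ and $w={\downarrow}Z$, then each $Z_s$ is an open server. For each $u$ and $q$, the branches $N_u^q$ of the copies at $u$ form a valid family on $\Gamma,\Delta_q$.*
3. *If $C=X$, there is one variable $\alpha$ of type $X$ in $\Gamma$ that every $w_s$ forwards.*

*Proof.* **1.** Apply validity to the tests ${\downarrow}(y).\,y|q[\delta]$. They are in $V_C^\perp$ when $\delta$ is total, and two of them are equivalent when $\delta\sim\delta'$.

**2.** The test $T={\downarrow}(y).\,\mathrm{let}\ (y_0,y_1)=\mathrm{dup}_c\,y\ \mathrm{in}\ \maltese$ gives $\maltese$ on every server, so $T\cong_C\mathrm{Dai}$. In the chaotic valuation $o_s\sim o_s$, hence $T|{\downarrow}Z[o_s]=\maltese$.

In this interaction, the only daimon is that of $T$. The environment $o_s$ answers splits and nothing else. So the branch of $Z_s$ at $\mathrm{dup}_c(k)$ is a finite sequence of splits followed by an action $k|({\downarrow}Z^0_s,{\downarrow}Z^1_s)$. By linearity, $k$ is not free in $Z_s^0$ or $Z_s^1$.

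For $b\in\{0,1\}$ and a test $K$, consider the test ${\downarrow}(y).\,\mathrm{let}\ (y_0,y_1)=\mathrm{dup}_c\,y\ \mathrm{in}\ K|{\downarrow}y_b$. This operation on tests preserves $V_C^\perp$ and $\cong_C$, because $f\mapsto f_{(c,b)}$ preserves the conditions of Definition 3.2. On ${\downarrow}Z[\gamma]$ the new test gives $K|{\downarrow}Z^b[\gamma]$. So the family ${\downarrow}Z^b$ is valid.

By induction on $u$ we obtain all the $Z_u$, and each ${\downarrow}Z_u$ is valid. We conclude as in item 1, with the tests ${\downarrow}(y).\,y|\mathrm{use}\,q[\delta]$.

**3.** Let $\alpha^1,\dots,\alpha^m$ be the variables of type $X$ in $\Gamma$. We use valuations that are chaotic except at $X$. Choose distinct non-empty ramifications $J_1,\dots,J_m$. Let $s_0$ be a shape with $s_0(\alpha^i)=J_i$, and put $e=o_{s_0}$.

First let $\sim_X$ be equality restricted to the values $e(\alpha^i)$. The design that answers $\maltese$ exactly on the $J_i$ is then equivalent to $\mathrm{Dai}$, and $e\sim e$. So the ramification of $w_{s_0}$ is some $J_k$.

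Now let $s$ be a shape such that neither the $s(\alpha^i)$ nor the ramification of $w_s$ is among the $J_i$. Let $\gamma$ have shape $s$, with $\mathrm{Sk}$ at all ports and arbitrary atomic values. Let $K$ be any closed negative design. Define $K'$ from $K$ by replacing the branch at each $J_i$ with the result of $K|\gamma(\alpha^i)$.

Take for $\sim_X$ the relation $K'|v=K'|v'$. Then $K'\cong K'$ and $\gamma\sim e$, so
$$K|w[\gamma]=K'|w[\gamma]=K'|w[e]=K|\gamma(\alpha^k).$$
By separation, putting $\mathrm{Sk}$ at all ports of $w_s$ and normalizing gives $s(\alpha^k)\langle\mathrm{Fax}_{\alpha^k_i}\rangle$.

Under this substitution, a positive subdesign of $w_s$ normalizes to $\Omega$, unless it is a finite sequence of splits followed by an action on a variable that is not substituted. In that case its normal form begins with this action. A Fax contains no $\Omega$, so $w_s$ forwards $\alpha^k$.

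Any two shapes can be treated with the same $J_1,\dots,J_m$, and a value forwards at most one variable. So the variable is the same for all shapes. ∎

### 5.2. Threads and relays

Each valid positive family has a port and a *label*. The label consists of its pattern and of the variables forwarded in the atomic holes.

A *thread* is a sequence $P_0,P_1,\dots$ of valid families obtained as follows. We start from $P_0=D^q$. To pass from $P_k$, with port $h_k$ and pattern $p_k$, to $P_{k+1}$, we choose:

- a hole $j_k$ of $p_k$, of type ${\downarrow}B^\perp$ or $!B^\perp$;
- in the second case, the address of a copy;
- a pattern $q_k$ of $B$.

Lemma 5.2 then gives $P_{k+1}$. The *form* of the thread is the list $q,j_0,q_0,j_1,q_1,\dots$ A thread is determined by its form and by the tuple $\vec u$ of chosen addresses. We name the variables of the $\Delta_{q_k}$ according to the form only. In each shape, a thread lies along a chronicle, so (L) applies to its ports.

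We now build tests that visit a thread. Fix a closed value for each of its atomic variables. *Mark* each port either with a closed negative design, or with an index $k$ such that $P_{k+1}$ exists and $h_k$ has the same variable as this port.

These data define an environment $\gamma$, in which a port marked $k$ receives the *relay* $R_k$. On an instance of $p_k$, the relay takes the design $y$ in hole $j_k$ and acts as follows.

- If the hole has type ${\downarrow}B^\perp$, it plays $y|q_k[\gamma]$.
- If the hole has type $!B^\perp$, it splits $y$ along the chosen address and sends $\mathrm{use}\,q_k[\gamma]$ to the server so obtained.

On all other values it answers $\maltese$, as in the completion of designs in [10]. The variables of $\Delta_{q_k}$ have smaller types than the variable of $h_k$, so $\gamma$ is well defined by induction on types.

**Lemma 5.3.**

1. *If $h_k$ is marked $k$, then $P_k[\gamma]\to^+P_{k+1}[\gamma]$.*
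2. *If the atomic values and the designs used as marks lie in the appropriate sets $V_X$ and $V_A^\perp$, then $\gamma$ is total.*
3. *Consider two threads with the same form and with $\vec u\mathrel\theta\vec u'$. Suppose that their ports have the same variables and that their patterns agree, except possibly at the last family. Use the same atomic values and marks for both. If these values and the designs used as marks are self-equivalent, and the marking is constant on $\theta$-classes, then $\gamma\sim\gamma'$.*

*Proof.* For item 1, $P_k[\gamma]$ performs its splits and sends an instance of $p_k$ to $R_k$. If hole $j_k$ contains an open server, this server answers each split of the relay in finitely many steps. The relay then calls the chosen design with $q_k[\gamma]$, which yields $P_{k+1}[\gamma]$.

For the other items, note that $R_k|p_k[\delta]=\delta(h)|q_k[\gamma]$, where $h$ is the port of $\Delta_{p_k}$ given by the chosen hole and address. We argue by induction on types, using (1).

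In item 2 we have $q_k[\gamma]\in V_B$, so the result is $\maltese$ when $\delta$ is total.

In item 3 we have $q_k[\gamma]\sim q_k[\gamma']$, and the two chosen ports $h,h'$ are $\theta$-related. So $\delta\sim\delta'$ gives $\delta(h)\cong\delta'(h')$, and the two results are equal. On the other patterns both relays give $\maltese$. Hence $R_k\cong R'_k$. ∎

As in [6], finiteness comes from a test that follows an infinite branch.

**Lemma 5.4.** *There is no infinite thread.*

*Proof.* The ports of a thread are distinct, so we can mark each $h_k$ with $k$ and all other ports with $\mathrm{Dai}$. The environment is total for the chaotic valuation. If the thread were infinite, $D|q[\gamma]$ would have an infinite reduction, contradicting $D\in\mathbf G(A_0^\perp)$. ∎

**Lemma 5.5.** *Let $\theta$ be a congruence. Let $P_0,\dots,P_n$ and $P'_0,\dots,P'_n$ be threads of the same form, with $\vec u\mathrel\theta\vec u'$. Suppose that:*

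- *for $k<n$, $P_k$ and $P'_k$ have the same label, and $h_k\mathrel\theta h'_k$;*
- *the ports $h_0,\dots,h_n$ are pairwise inequivalent for $\theta$.*

*Then either $h'_n\mathrel\theta h_k$ for some $k<n$, or $h'_n\mathrel\theta h_n$ and $P_n,P'_n$ have the same label.*

*Proof.* Take the valuation with congruence $\theta$ in which each $\sim_X$ is equality. Give the atomic variables values with pairwise distinct ramifications. Let $J$ be the ramification that $P_n$ sends to $h_n$ in this shape. It determines the label of $P_n$.

Let $K_J$ answer $\maltese$ exactly on $J$. Related values have the same ramification, so $K_J\cong K_J$. Mark the class of $h_k$ with $k$ for $k<n$, the class of $h_n$ with $K_J$, and all other ports with $\mathrm{Sk}$. By Lemma 5.3 and the uniformity of $D$,
$$P'_n[\gamma']=D|q[\gamma']=D|q[\gamma]=P_n[\gamma]=\maltese .$$
Suppose that $h'_n$ is not equivalent to any $h_k$ with $k<n$. Then it carries $\mathrm{Sk}$ or $K_J$. Convergence forces it to carry $K_J$, and forces $P'_n$ to send the ramification $J$. ∎

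### 5.3. Addresses are polynomials

The first alternative of Lemma 5.5 is the main obstacle: a question that $\theta$ identifies with an earlier one may be invisible to the test. We bound the number of such coincidences, and then use the colours to exclude them.

**Proposition 5.6.** *Fix the form of a thread $P_0,\dots,P_n$. Every tuple $\vec u$ gives a thread of this form. The label of $P_n$ and the variable of $h_n$ do not depend on $\vec u$. If this variable is reusable, the address of $h_n$ is a polynomial in $\vec u$.*

*Proof.* We use induction on $n$, and give linear ports the empty address. Let $m$ be the length of $\vec u$. By the induction hypothesis, for $k<n$ the label of $P_k$ is fixed and $h_k=(x_k,t_k(\vec u))$ for a polynomial $t_k$. In particular, every $\vec u$ gives a thread of the given form. Let $a(\vec u)$ be the triple consisting of the label of $P_n$, the variable of $h_n$ and the address of $h_n$.

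Let $\vec g$ be a tuple of $m$ distinct letters that do not occur in the $t_k$. Let $a_{\vec g}$ be obtained from $a(\vec g)$ by replacing each $g_i$ with $z_i$. Its third component is a polynomial. If its variable is $x_k$, this polynomial is not $t_k$, because the ports of the thread $\vec g$ are distinct.

Say that $a_{\vec g}$ *collides* at $\vec u$ if, for some $k<n$, its variable is $x_k$ and its polynomial takes the value $t_k(\vec u)$ at $\vec u$. Say that $\vec g$ is *fresh* for $\vec u$ if its letters occur neither in $\vec u$ nor in $a(\vec u)$.

*Step 1. If $\vec g$ is fresh for $\vec u$, then $a_{\vec g}(\vec u)=a(\vec u)$ or $a_{\vec g}$ collides at $\vec u$.*

Let $\varphi$ be the endomorphism of $L^*$ that sends $g_i$ to $u_i$ and fixes the other letters. Let $\theta$ be its kernel. By freshness, $\varphi$ fixes the $u_i$, the $t_k(\vec u)$ and the address in $a(\vec u)$. Hence $\vec u\mathrel\theta\vec g$ and $t_k(\vec u)\mathrel\theta t_k(\vec g)$. Moreover the ports of the thread $\vec u$, being distinct and fixed by $\varphi$, are pairwise inequivalent.

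Now $\varphi$ sends the address in $a(\vec g)$ to the address in $a_{\vec g}(\vec u)$. So the two alternatives of Lemma 5.5, applied with $\vec u'=\vec g$, are those of the claim.

*Step 2. For all $\vec g$ that avoid a certain finite set of letters, $a_{\vec g}$ is one and the same triple $a_*$.*

Two polynomials are equal if they agree at two tuples $\vec d,\vec d'$ made of $2m$ distinct letters. Indeed, they then have the same length, and each symbol is determined by its pair of values: $(\ell,\ell)$ for a letter $\ell$, and $(d_i,d'_i)$ for $z_i$.

Fix $2n+2$ tuples made of $m(2n+2)$ distinct letters. By the preceding remark, each $k<n$ causes a collision of $a_{\vec g}$ at no more than one of them. So if $\vec g$ is fresh for all of them, Step 1 shows that $a_{\vec g}$ agrees with $a$ at all but at most $n$ of them. For two such tuples $\vec g,\vec g'$, the triples $a_{\vec g}$ and $a_{\vec g'}$ therefore agree at two of the fixed tuples at least, and are equal.

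*Step 3. The triple $a_*$ collides nowhere.*

Let $x$ and $t$ be its variable and polynomial, and suppose $x=x_k$. Choose $\vec g$ as in Step 2, with pairwise distinct colours that occur in neither $t$ nor $t_k$. The ports $(x,t(\vec g))$ and $(x,t_k(\vec g))$ belong to one thread. By (L), their addresses first differ at twin letters.

The twin of a $g_i$ occurs in neither address, so neither of these two letters is a $g_i$. The substitution $z_i\mapsto g_i$ renames the symbols of $t$ and $t_k$ injectively. Hence $t$ and $t_k$ consist of a common prefix, followed by two different letters of $L$, and then by arbitrary remainders. It follows that $t(\vec u)\ne t_k(\vec u)$ for every $\vec u$.

Finally, given any $\vec u$, choose $\vec g$ as in Step 2 and fresh for $\vec u$. Steps 1 and 3 give $a(\vec u)=a_*(\vec u)$. ∎

### 5.4. The incarnation of a winning design

Let $D_0\subset D$ be obtained by replacing with $\Omega$ all the branches that were not used in the above decomposition.

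**Proposition 5.7.** *$D_0$ is a polynomial implementation of a cut-free proof of $A_0^\perp$.*

*Proof.* The forms of finite threads make up a finitely branching tree. By Proposition 5.6, an infinite path in this tree would give an infinite thread, by choosing every address empty. So the tree is finite, by Lemma 5.4 and König's lemma.

Proposition 5.6 attaches a variable and a label to each form. This defines a finite term $\nu$, which respects the types of Definition 2.2. It remains to check the conditions on variables that are not reusable.

Consider a subterm $x|p[\vec\sigma]$ and a corresponding action $h|p[\vec w]$ of $D$. If a linear variable is free in $\sigma_j$, it is free in $w_j$. If an atomic variable $\alpha$ is free in $\sigma_j$, then the $\alpha_i$ are free in $w_j$, and there is at least one of them. Since $D$ is linear, no such variable is shared by two of $x,\sigma_1,\dots,\sigma_n$.

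If hole $j$ is a promotion, such a variable would be free in every copy of the open server, because all copies give the same term $\sigma_j$. It would then be free in both components of the action $k|({\downarrow}Z_{(0,0)},{\downarrow}Z_{(0,1)})$, which linearity forbids.

So $\nu$ is a proof. By Lemmas 5.1 and 5.2 and Proposition 5.6, $D_0$ implements it with polynomial addresses. ∎

**Proposition 5.8.** *$D_0$ is the incarnation of $D$ in $\mathbf G(A_0^\perp)$.*

*Proof.* By Proposition 4.5, $D_0$ belongs to the behaviour, so $|D|\subset D_0$. Let $E$ be obtained from $D_0$ by replacing one positive subdesign $Q\neq\Omega$ with $\Omega$. By monotonicity, it suffices to show that $E$ is not in the behaviour.

Take the longest thread $P_0,\dots,P_n$, with a shape $s$, along which $Q$ is reached. Choose atomic values of shape $s$. Mark $h_k$ with $k$ for $k<n$, and all other ports except $h_n$ with $\mathrm{Dai}$. The interaction of $E$ with $q[\gamma]$ reaches the modified $P_n$. We choose the mark of $h_n$ according to the position of $Q$.

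- If $Q$ begins with one of the initial splits of $P_n$, or with its action on $h_n$, we take $\mathrm{Dai}$.
- If $Q$ is part of the answer of an open server to a request $\mathrm{dup}_c$ at address $u$, we take the design that splits this server along $u(c,0)$ and then plays $\maltese$. It answers $\maltese$ on the other patterns.
- Otherwise $Q$ lies in a forwarder of some $\alpha$, in a hole $j$. Once its splits are erased, the modified forwarder is strictly smaller than the one made of Faxes. By separation and monotonicity, there are $K$ and a value $v$ for $\alpha$ such that $K|v=\maltese$, whereas $K$ gives $\Omega$ on the modified forwarder. We may assume that $K$ answers $\maltese$ on all other ramifications. We give the value $v$ to all atomic variables that have its ramification, and mark $h_n$ with the design $K^j$ of Lemma 5.1.

Let each $V_X$ be the set of values given to the variables of type $X$. In all three cases, $\gamma$ is total by Lemma 5.3, and $E|q[\gamma]=\Omega$. ∎

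**Theorem 5.9 (Full completeness).** *Let $A$ be any positive formula.*

1. *The material winning designs of $\mathbf G(A^\perp)$ are exactly the polynomial implementations of the cut-free proofs of $A^\perp$. The incarnation of every winning design is one of them.*
2. *Each of these designs implements exactly one cut-free proof, and every cut-free proof is obtained in this way.*
3. *This surjection sends the cut of two designs to the normal form of the cut of their proofs.*
4. *Two designs that implement the same proof are equivalent for every loose valuation.*

*In particular, $A^\perp$ is provable if and only if $\mathbf G(A^\perp)$ contains a winning design.*

*Proof.* By Propositions 5.7 and 5.8, the incarnation of a winning design is a polynomial implementation. Conversely, a polynomial implementation $D$ is winning by Proposition 4.5. An implementation has no branch to erase, so $D=D_0=|D|$. This proves item 1.

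Item 2 follows from Lemma 4.4 and the remark after Definition 4.2. By Proposition 4.6, the cut of two material winning designs is a winning implementation of the required proof, hence again material; this is item 3. Item 4 is part of Proposition 4.5. ∎

Thus cut-free proofs are in bijection with material winning designs taken up to their splits and addresses. Designs that implement different proofs are different, so a linear deterministic counter-design separates them. This applies in particular to the proofs of Example 2.3 that ask once and twice.

## 6. Conclusion

The linearity of designs does not prevent Ludics from having exponentials. Contraction is a request made to a server. Promotion is recognized by interaction, through uniformity with respect to all congruences on addresses. The incarnation of a winning design then determines a finite proof, together with one polynomial for each occurrence of a reusable variable.

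The result has two limits. The logic is affine, and we have not treated a winning condition that excludes weakening on linear formulas. Also, the bijection with proofs forgets splits and addresses, much as copy indices are forgotten in [1]. Equivalence for loose valuations forgets them too, but it forgets more, since it does not see a repeated question. We leave open whether equality of the implemented proofs can itself be described by orthogonality.
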